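# Self-similar clusters and velocity profiles from a local model of slow granular shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debrégeas and Josserand obtained exponential (2-D) and Gaussian (3-D) velocity profiles for slowly sheared granular packs by postulating that a fracture at distance $r$ from the wall extends over a length of order $r$. We derive these profiles without that postulate. Neighbouring grains interact through independent random slip thresholds, and the pack fails along its weakest surface. The thresholds have a positive lower cutoff and at most exponential tails. Whenever the wall is weaker than the bulk, at any disorder strength, we prove that the logarithm of the velocity decays like $r$ in 2-D and like $r^2$ in 3-D. The area of the moving clusters has an exponential tail in both cases. We compute the width of the band when weak contacts are rare, and show that the Gaussian can fail if either condition on the thresholds is dropped.

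## I. Introduction

A dense granular pack driven slowly by a rough wall deforms in a band a few grains wide. Couette experiments found an exponential decay of the mean velocity in a monolayer of discs [1], and a Gaussian decay for irregular grains in three dimensions [2]. Both forms have since been fitted to other data [3], and the role of the dimension $D$ remains debated.

Debrégeas and Josserand [4] attributed the difference to the geometry of transient fractures. They postulated that a fracture at distance $r$ involves $r^{D-1}$ grains, each slipping independently with probability $p_0$. With a further assumption on time scales, this gives $V(r)=V_0\,p_0^{\,r^{D-1}}$ and an exponential distribution of forces.

Later theories rest on constitutive closures, involving free volume [5], granular temperature [6], an order parameter [7] or a non-local fluidity [8]. Another approach identifies the instantaneous band with the surface of least dissipation in a random medium, and averages over the medium [9]. Near a wall, the resulting profiles have been computed numerically and fitted [10].

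This last problem is that of an interface bound to a wall in a random medium [11]. For directed lines in 2-D the bound phase is well understood. There are exact solutions [12], and Ginsburg [13] derived exponential tails from the condition that the wall changes the energy per unit length. For surfaces we know of no sharp tail estimate. The closest result is a stretched exponential upper bound for weak disorder in $D\ge4$, without a wall [14].

In this note we prove that $-\ln V(r)$ is of order $r^{D-1}$ in the least-dissipation model, throughout the bound phase and with overhangs allowed. The main new case is $D=3$. We then derive the cluster statistics assumed or predicted in [4], and calculate the parameter $p_0$ in a dilute limit.

## II. The model

We put $d=D-1$ and measure lengths in grain diameters. Grains occupy the sites $(x,y)$, with $x\in\mathbb Z^d$ and $y=1,2,\dots$. The layer $y=0$ is the wall and moves at speed $V_0$. We call the $y$ direction vertical and use the sup norm for distances.

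Nearest neighbours are joined by bonds with independent slip thresholds $\tau_e\ge0$. Their law is $G_w$ for the wall bonds, between heights 0 and 1, and $G$ for the bulk bonds. The strength of a set $I$ of bonds is $\tau(I)=\sum_{e\in I}\tau_e$. Averages are written $\langle\cdot\rangle$, and $c,C$ denote positive constants that may change from line to line.

The pack minimizes the dissipated power $\sum\tau_{ij}|v_i-v_j|$. This is an integral over the level surfaces of $v$, so we may take each grain to be either at rest or moving with the wall.

Let only the grains above a finite set $\Lambda\subset\mathbb Z^d$ be free, and let $S$ be the finite set of moving grains. Its *cut* consists of the bulk bonds with exactly one end in $S$, and the wall bonds over $\Lambda$ with no end in $S$. We write $E_\Lambda(S)$ for the strength of the cut, and define
$$T(\Lambda)=\min_S E_\Lambda(S),\qquad H(S)=E_\Lambda(S)-E_\Lambda(\emptyset).$$
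The function $H$ does not depend on $\Lambda$. A bond-by-bond check gives
$$H(S\cup S')+H(S\cap S')\le H(S)+H(S').\tag{1}$$

Call a finite set $S$ *dragged* if no subset has smaller $H$. For $U\subset S$, the *inner* bonds of $U$ join it to $S\setminus U$ or to the wall, and its *outer* bonds join it to grains outside $S$. Then $S$ is dragged exactly when
$$\tau(\text{outer bonds of }U)\le\tau(\text{inner bonds of }U)\quad\text{for all }U\subset S.\tag{2}$$
If the bulk thresholds are positive, every component of a dragged set therefore touches the wall.

Minimizers are dragged. By (1), the union of a minimizer and a dragged set over $\Lambda$ is again a minimizer. The largest minimizer $S_\Lambda$ thus increases with $\Lambda$ to the union $S_\infty$ of all dragged sets. As in [9], the thresholds are renewed after each slip, so
$$V(r)=V_0\,P\big((0,r)\in S_\infty\big).$$

The function $T$ is subadditive over disjoint sets. For cubes $Q$ of side $n$, the ratio $\langle T(Q)\rangle/n^d$ therefore converges to its infimum $\mu_w$, the shear strength of the wall. Let $\mu_0$ be the same limit when $G_w=G$, which is the strength of an ordinary layer of the pack. We make three hypotheses.

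- **(H1)** The minimum $a$ of the support of $G$ is positive, and both laws give positive weight to $(a,\infty)$.
- **(H2)** Both laws have a finite exponential moment. If $D\ge4$, $G$ is also bounded.
- **(H3)** The wall is weaker than the bulk: $\mu_w<\mu_0$.

Since $\mu_0\ge a$, (H3) holds for instance if the mean wall threshold is below $a$. Hypothesis (H2) allows exponential tails like those measured for contact forces [15].

**Theorem 1.** *Under (H1)–(H3), for all large $r$,*
$$e^{-Cr^{D-1}}\le V(r)/V_0\le e^{-cr^{D-1}}.\tag{3}$$

The first three steps below give the upper bound, and the fourth gives the lower bound.

### Clusters cannot be thin

We first obtain the persistence length. The argument adapts the density estimate for minimal surfaces (see [16] for lattices) to unbounded thresholds.

**Lemma 1.** *There is $\eta>0$ with the following property for large $\rho$. Let $B_\rho$ be the cube of radius $\rho$ around a site $z$ of height greater than $2\rho$. Outside an event of probability at most $e^{-c\rho^2}$, determined by the bonds in $B_\rho$, the component of $z$ in $S\cap B_\rho$ meets at least $\eta\rho^d$ columns for every dragged $S\ni z$. The exceptional event is empty if $G$ is bounded.*

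*Proof.* For $\rho/2\le j<\rho$, let $U_j$ be the part of this component in $B_j$, and put $v_j=|U_j|$. The inner bonds of $U_j$ belong to the set $\Sigma_j$ of bonds leaving $B_j$, and there are at most $v_{j+1}-v_j$ of them. Let $J_j$ be their strength.

By isoperimetry, $U_j$ has at least $v_j^{d/D}$ boundary bonds. It also has at least $j$, because $z$ is connected to the wall. Thus (2) gives
$$J_j\ge \tfrac a2\max\big(v_j^{d/D},\,\rho/2\big).\tag{4}$$

Let $M=C\rho^d$ bound all the $|\Sigma_j|$. Call $j$ *regular* if every nonempty $I\subset\Sigma_j$ satisfies
$$\tau(I)\le C_0|I|\ln(eM/|I|)+a\rho/8 .$$
There are at most $(eM/n)^n$ subsets of size $n$. For small $\lambda$ and large $C_0$, the probability that $j$ is irregular is therefore at most
$$e^{-\lambda a\rho/8}\sum_{n=1}^M\big[\langle e^{\lambda\tau}\rangle(eM/n)^{1-\lambda C_0}\big]^n\le e^{-\lambda a\rho/8}.$$
The $\Sigma_j$ are disjoint, so at least $\rho/5$ indices are regular except with probability $e^{-c\rho^2}$. For bounded $G$ and large $C_0$, all indices are regular.

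For regular $j$, combine (4) with $n\ln(eM/n)\le Cn(M/n)^{1/(2D)}$. In terms of $u_j=v_j/\rho^D$, this gives
$$u_{j+1}-u_j\ge c\,u_j^{\alpha}/\rho,\qquad \alpha=d/(D-\tfrac12)<1 .$$
Since $u_j$ is nondecreasing, at most $1+C\rho\,2^{-(1-\alpha)i}$ regular indices have $u_j\in(2^{-i-1},2^{-i}]$. Only $i\le D\log_2\rho$ can occur. For a large constant $i_0$, the ranges $i\ge i_0$ account for fewer than $\rho/5$ indices. Hence some $v_j$ exceeds $2^{-i_0}\rho^D$. Each column contains at most $3\rho$ sites of $B_\rho$, which proves the claim. ∎

The proof uses only that the bulk thresholds are independent, at least $a$, and have uniformly bounded exponential moments.

### The wall remains preferable to a weakened bulk

By (H3), we can fix $\delta\in(0,1)$ with $(1-\delta)\mu_0\ge\mu_w$. Define $E^k_\Lambda$ and $T^k$ by multiplying by $1-\delta$ the threshold of every bond with an end above height $k$.

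**Lemma 2.** *For every $\varepsilon>0$ there are $k$ and $c>0$ such that, for cubes $Q$ of large side $n$,*
$$P\big(T(Q)-T^k(Q)>3\varepsilon n^d\big)\le e^{-cn^d}.$$

*Proof. Upper deviations of $T$.* Tile $Q$ by blocks $\omega$ of large fixed side $\ell$, leaving $O(n^{d-1})$ columns. Then $T(Q)$ is at most $\sum T(\omega)$ plus the remaining wall thresholds. Blocks of the same checkerboard colour have independent $T(\omega)$, each bounded by the strength of its wall bonds. Chernoff's bound gives
$$P\big(T(Q)>(\mu_w+\varepsilon)n^d\big)\le e^{-cn^d}.\tag{5}$$
As $T(Q)/n^d$ is bounded in $L^2$, it follows that
$$\big\langle (T(\omega)-\mu_w\ell^d)_+\big\rangle=o(\ell^d)\quad\text{as }\ell\to\infty.\tag{6}$$
The same holds with $\mu_0$ when $G_w=G$.

*Mean of $T^k$.* Let $n$ be a multiple of $\ell$, and let $S$ minimize $E^k_Q$. Let $f_y$ count the horizontal bonds in its cut at height $y$. Comparison with the empty set gives $\sum_y\langle f_y\rangle\le Cn^d$. Since $\sum_{y\le k}1/y\ge\ln k$, there is a non-random $y\le k$ with
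$$y\langle f_y\rangle\le Cn^d/\ln k .\tag{7}$$
Let $X^-$ be the original strength of the cut bonds with both ends at height at most $y$, and $X^+$ that of the other cut bonds. Then $T^k(Q)\ge X^-+(1-\delta)X^+$.

Call a block *occupied* if $S$ has a site over it at height $y$, and let $B$ be the union of these blocks. At most $f_y$ occupied blocks are incompletely filled at that height. Consequently, at most $(2d+1)f_y$ faces separate occupied from unoccupied blocks.

We use two trial sets. The first consists of the part of $S$ at heights at most $y$ over $Q\setminus B$, together with minimizers over the occupied blocks. It gives
$$T(Q)\le X^-+\sum_{\omega\subset B}T(\omega)+Y_1,$$
where $Y_1$ is the strength of the bonds at heights at most $y$ crossing the separating faces.

For the second, regard layer $y$ as a wall and write $T^+$ for the corresponding minimum, which has the law of $T$ with $G_w=G$. Take the part of $S$ above $y$, together with minimizers over the unoccupied blocks. This gives
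$$T^+(Q)\le X^++\sum_{\omega\not\subset B}T^+(\omega)+Y_2,$$
where $Y_2$ is the strength of the vertical bonds just above the sites $(x,y)\notin S$ with $x\in B$.

There are at most $\ell^df_y$ bonds in $Y_2$. By (7) and the Cauchy–Schwarz inequality,
$$\langle Y_2\rangle\le Cn^d(\ell^d/\ln k)^{1/2}.$$
Each face in $Y_1$ has $m=y\ell^{d-1}$ bonds. If $\bar\tau$ is the mean of $G$, the strength $X$ of a face satisfies
$$X\le2\bar\tau m+(X-\bar\tau m)^2/(4\bar\tau m).$$
The last term has bounded mean. Summing that term over all faces, and using (7) for the first term, we find
$$\langle Y_1\rangle\le Cn^d\big(\ell^{d-1}/\ln k+\ell^{-d}\big).$$

Now use (6), together with $\langle T(Q)\rangle\ge\mu_wn^d$ and $\langle T^+(Q)\rangle\ge\mu_0n^d$. Choosing first $\ell$ and then $k$ large yields
$$\langle X^-\rangle\ge\mu_w\big(n^d-\langle|B|\rangle\big)-\tfrac\varepsilon2n^d,\qquad
\langle X^+\rangle\ge\mu_0\langle|B|\rangle-\tfrac\varepsilon2n^d .$$
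By the choice of $\delta$, we obtain $\langle T^k(Q)\rangle\ge(\mu_w-\varepsilon)n^d$. Subadditivity extends this to every $n$.

*Lower deviations of $T^k$.* We use the following inequality [17]. Let $Z$ be a function of independent variables, and let $Z^{(e)}$ be its value after resampling variable $e$. If the sum $\sum_e(Z^{(e)}-Z)_+^2$, averaged over the resampling, is always at most $v$, then
$$P(Z<\langle Z\rangle-t)\le e^{-t^2/4v}.$$

Put $n_0=n^d[1+\mu_w/((1-\delta)a)]$. Let $Z$ be the minimum of $E_Q^k$ over sets of height at most $n_0$ whose cut has at most $n_0$ bonds. Then $Z\ge T^k(Q)$, with equality whenever $T^k(Q)\le\mu_wn^d$.

Resampling a bond can raise $Z$ only if it belongs to the optimal cut, and then by at most its new threshold. We may thus take $v=Cn^d$. Hence $T^k(Q)<(\mu_w-2\varepsilon)n^d$ has probability at most $e^{-cn^d}$. Together with (5), this proves the lemma. ∎

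### Halving the height

We now descend from large scales to small ones, as in the regularity theory of random media [18]. Below, $h$ is a power of 2.

**Lemma 3.** *There is a constant $K$ such that, for every $x$ and large $h$, there is an event $\mathcal B(x,h)$ with the following properties. It has probability at most $e^{-ch^d}$ and is determined by the bonds within lateral distance $2Kh$ of $x$. Outside it, every dragged set of height at most $h$ within distance $Kh$ of $x$ has height at most $h/2$ within distance $Kh/2$.*

*Proof.* Let $K$ be a multiple of 4 and $\varepsilon>0$, both chosen below, and take $k$ from Lemma 2. For $t\le Kh$, let $\Lambda_t$ be the cube of radius $t$ around $x$. Let $A_t$ count the columns of $\Lambda_t$ in which the dragged set $S$ has a site above height $k$.

Let $S'$ be the part of $S$ over $\Lambda_t$, put $S''=S\setminus S'$, and let $J_t$ be the strength of the bonds between them. Let $W$ be a minimizer for $\Lambda_t$. Since $S$ is dragged,
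$$H(S')+H(S'')-2J_t=H(S)\le H\big((S'\cap W)\cup S''\big)\le H(S'\cap W)+H(S'').$$
Inequality (1) then gives $H(S'\cup W)\le H(W)+2J_t$. The cut of $S'\cup W$ contains at least $A_t$ bonds above height $k$, so its strength is at least $T^k(\Lambda_t)+\delta aA_t$. Therefore
$$\delta aA_t\le T(\Lambda_t)-T^k(\Lambda_t)+2J_t.\tag{8}$$

Group the horizontal bonds leaving $\Lambda_t$ at heights $1,\dots,h$ into vertical stacks. At most $d(A_t-A_{t-1})$ stacks contribute to $J_t$ above height $k$. Hence
$$J_t\le2d\bar\tau h\,(A_t-A_{t-1})+R_t .$$
Here $R_t$ is the sum, over all stacks, of the strength of the lowest $k$ bonds and of the positive part of the stack's strength minus $2\bar\tau h$. It does not depend on $S$.

The variable $R_t$ has $O(h^{d-1})$ independent terms. Their exponential moments are bounded uniformly in $h$, because $\langle e^{\lambda\tau}\rangle\le e^{2\lambda\bar\tau}$ for small $\lambda$. Thus $P(R_t>\varepsilon h^d)\le e^{-ch^d}$.

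Include in $\mathcal B(x,h)$ these events and those of Lemma 2, for all $3Kh/4<t\le Kh$. Outside them, (8) becomes
$$A_t\le C_1h\,(A_t-A_{t-1})+C_1\varepsilon(Kh)^d,$$
where $C_1$ does not depend on $K$, $\varepsilon$ or $k$. Iterating downwards from $t=Kh$ gives
$$A_{3Kh/4}\le(Kh)^d\big[3^de^{-K/(4C_1)}+C_1\varepsilon\big].$$
Choose $K$, then $\varepsilon$, so that this is less than $\eta(h/8)^d$.

Finally, include in $\mathcal B(x,h)$ the events of Lemma 1 with $\rho=h/8$, for all sites with height in $(h/2,h]$ and within lateral distance $Kh/2$. If such a site belonged to $S$, we would have $A_{3Kh/4}\ge\eta(h/8)^d$, a contradiction. We have used polynomially many events. Each has probability at most $e^{-ch^d}$, since either $d\le2$ or $G$ is bounded. ∎

Suppose that a dragged set $S$ contains $(x,y)$, with $y$ large. Take the largest $h$ for which $S$ exceeds height $h/2$ within distance $Kh/2$ of $x$. It exists because $S$ is finite, and $h\ge y$. By maximality, the hypothesis of Lemma 3 holds while its conclusion fails. Thus
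$$(x,y)\in S_\infty\ \Longrightarrow\ \mathcal B(x,h)\text{ occurs for some }h\ge y.\tag{9}$$
Summing over $h$ proves the upper bound in (3).

### Building a cluster

For the lower bound we prescribe the thresholds on the surface of a pyramid only. Prescribing its interior would cost a probability of order $e^{-Cr^D}$, which is too small.

Fix $u>a$ such that $\pi=G([a,u))<1$ and $G_w([u,\infty))>0$. Call $\beta>a$ *admissible* if, for some $\theta>0$,
$$\varphi\,(e^{\theta\beta}+3)<1,\qquad\varphi=\pi e^{-\theta a}+(1-\pi)e^{-\theta u}.\tag{10}$$
At $\beta=a$ the left side tends to $\pi$ as $\theta\to\infty$, so admissible values exist.

Given an admissible $\beta$, take $0<g<\beta/a-1$ and $\varepsilon>0$. Put $L=\lceil(1+\varepsilon)r/g\rceil$ and
$$\Pi=\big\{(x,y):\ |x|<L,\ 1\le y\le\lceil g(L-|x|)\rceil\big\}.$$
Counting top and side faces shows that $\Pi$ has $(1+g)(2L)^d+O(L^{d-1})$ outer bonds.

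**Lemma 4.** *Condition the outer thresholds of $\Pi$ to be at most $a+\varepsilon'$, and the wall thresholds under it to be at least $u$. If $\varepsilon'>0$ is small enough, then $S_\infty$ contains a site of $\Pi$ at height $r$ with conditional probability tending to 1.*

*Proof.* Let $S$ minimize $H$ among subsets of $\Pi$. It is dragged. Suppose that it does not reach height $r$.

Define a *ray* by choosing a horizontal axis $i$, a sign, and the other $d-1$ lateral coordinates, of norm $j_0<L-1$. For $d=1$, take $j_0=0$. The ray consists of the $s=L-1-j_0$ columns with $\pm x_i=j$, where $j_0<j<L$. Assign to it the vertical bonds of these columns and the horizontal bonds from each $j$ to $j+1$. Different rays have disjoint bonds. There are $O(L^{d-1})$ rays, and $\sum s=(2L)^d-O(L^{d-1})$.

In the plane of a ray, draw the grain $(j,y)$ as the square $[j,j+1]\times[y-1,y]$, and each bond as the unit segment it crosses. Among vertices to the right of the line $j=j_0+1$, only $(L,0)$ meets an odd number of the ray's cut segments. The cut therefore contains a self-avoiding path from a point $(j_0+1,y_0)$, with $y_0<r$, to $(L,0)$.

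Split this path where it first touches the outer staircase of $\Pi$, after a horizontal displacement $w\ge0$. Its height there is $g(s-w)+O(1)$. Every bond on the path has threshold at least $a$, so the second part has strength at least $a(1+g)(s-w)-O(1)$.

The first part uses no outer bond. Its thresholds are independent and satisfy $\langle e^{-\theta\tau}\rangle\le\varphi$. We apply Chernoff's bound and sum over paths, bounding $w$ by the number of steps to the right. For a given starting point, the probability that some such path has strength below $\beta w-\sqrt L$ is at most
$$e^{-\theta\sqrt L}\sum_{n\ge0}\big[\varphi(e^{\theta\beta}+3)\big]^n .$$
By (10), with probability tending to 1 this happens at none of the $O(L^d)$ starting points.

The height gained by the first part also shows that its strength is at least $a(\Delta-gw)-O(1)$, where $\Delta=(gs-r)_+$. Choose $\zeta>0$ such that $(1-\zeta)\beta-\zeta ag\ge a(1+g)$, and average the two bounds with weights $1-\zeta$ and $\zeta$. The whole path then has strength at least
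$$a(1+g)s+\zeta a\Delta-O(\sqrt L).$$

A positive fraction of the rays have $\Delta\ge cL$. Summing over rays, the cut of $S$ has strength at least $a(1+g)(2L)^d+cL^d$, with $c$ independent of $\varepsilon'$. For small $\varepsilon'$ this exceeds the strength of the cut of $\Pi$, contradicting minimality. ∎

Translation invariance now gives, for large $r$,
$$\frac{V(r)}{V_0}\ge\frac{G([a,a+\varepsilon'])^{(1+g)(2L)^d+O(L^{d-1})}\;G_w([u,\infty))^{(2L)^d}}{2\,(2L)^d}.\tag{11}$$
This completes the proof of Theorem 1.

## III. Cluster distribution and band width

### Area of the moving clusters

Consider the columns in which $S_\infty$ exceeds a height $h_0$. Let $N$ be the size of the connected component of the origin in this set, with $N=0$ if the origin is not in it. This is our counterpart of the number of grains on a crack in [4].

**Theorem 2.** *Assume (H1)–(H3), and let $h_0$ be a sufficiently large power of 2. For all large $n$,*
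$$e^{-Cn}\le P(N\ge n)\le e^{-cn}.\tag{12}$$
*If $G$ is bounded then, given that the grain $(0,r)$ moves, $c'r^{D-1}\le N\le C'r^{D-1}$ with probability tending to 1 as $r\to\infty$.*

*Proof.* Tile $\mathbb Z^d$ by boxes of side $h_0$. Mark a box if $\mathcal B(x,h)$ occurs for some $x$ in it and some $h\ge h_0$. By (9), if $N\ge n$, the box of the origin belongs to a connected set of $m=\lceil n/h_0^d\rceil$ marked boxes. There are at most $C_2^m$ such sets, with $C_2$ depending only on $d$.

For a fixed set, choose one pair $(x,h)$ marking each box. Go through the pairs by decreasing $h$, keeping a pair if its cube of radius $2Kh$ is disjoint from those already kept. The kept events involve disjoint bonds. The cubes of radius $5Kh$ around the kept points cover all $m$ boxes, so $\sum(11Kh)^d\ge mh_0^d$.

Summing over the possible kept families, the probability that all $m$ boxes are marked is at most
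$$\exp\Big(-\frac{c\,mh_0^d}{2(11K)^d}\Big)\Big(1+h_0^d\sum_{h\ge h_0}e^{-ch^d/2}\Big)^m .$$
For large $h_0$ this is at most $(eC_2)^{-m}$, which proves the upper bound.

Lemma 1 remains valid under the conditioning of Lemma 4. Apply it with $\rho=\lfloor r/3\rfloor$ to all sites of $\Pi$ at height $r$. As in (11), we obtain $P(N\ge\eta\rho^d)\ge e^{-Cr^d}$, which gives the lower bound.

If $G$ is bounded, Lemma 1 gives $N\ge\eta\rho^d$ whenever $(0,r)$ moves. By (3) and (12), $P(N>C'r^d)=o(V(r))$ for large $C'$. ∎

The last statement is the postulate of [4], now derived. If one takes the released force to be proportional to the cluster area, as is done there, (12) gives an exponential force tail in both 2-D and 3-D.

### Width of the band

Suppose that the thresholds take two values $0<a<b$. A bond is weak, with threshold $a$, with probability $p$ in the bulk and with a fixed probability $q\in(0,1)$ at the wall. Define
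$$\gamma=\frac ba\Big(\frac{2a}{b-a}\Big)^{D-1}.$$

**Theorem 3.** *There is $C$, independent of $p$ and $r$, such that $V(r)/V_0\le(Cp)^{\gamma r^{D-1}}$ for all $r\ge1$. For every $\varepsilon>0$ and all sufficiently small $p$, we have $V(r)/V_0\ge p^{(\gamma+\varepsilon)r^{D-1}}$ for all large $r$.*

*Proof.* Put $\kappa=(b-a)/a$. With $u=b$ and $\pi=p$, every $\beta\in(a,b)$ is admissible once $p$ is small. We can therefore use (11) with $g$ arbitrarily close to $\kappa$. Since $(1+\kappa)(2/\kappa)^d=\gamma$, and the wall factor does not depend on $p$, the lower bound follows.

For the upper bound, let $\Lambda$ be a cube and suppose that $(0,r)$ belongs to a component $\Omega$ of $S_\Lambda$. This component is dragged. Let $A_y$ be its number of sites at height $y$, and $F_y$ its number of horizontal outer bonds at heights at least $y$.

Applying (2) to the part of $\Omega$ at heights at least $y$ gives $a(A_y+F_y)\le bA_y$, that is, $F_y\le\kappa A_y$. For $y\le r$, isoperimetry within the layer gives
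$$F_y-F_{y+1}\ge2d\,A_y^{1-1/d}\ge2d\,(F_y/\kappa)^{1-1/d}.$$
By concavity, $F_y^{1/d}-F_{y+1}^{1/d}\ge2\kappa^{1/d-1}$. Summing over $y$ yields $F_1\ge\kappa(2r/\kappa)^d$.

Let $\Gamma$ be the set of outer bonds of $\Omega$. Suppose it has $n$ elements, of which $m$ are weak, and that $m_w$ wall bonds under $\Omega$ are weak. The inequality $H(\Omega)\le0$ reads
$$(b-a)m\ge b(n-A_1)+(b-a)m_w .$$
Since $n\ge A_1+F_1$, it implies
$$m\ge\gamma r^d,\qquad F_1\le n-A_1\le m,\qquad m_w\le m.\tag{13}$$

We now count the possible $\Gamma$. The complement of $\Omega$ in the pack is connected, because filling a hole would lower $H$. Thus $\Gamma$ is a minimal separating set of bonds. Timár's lemma [19] states that, for any partition of such a set into two nonempty parts, any family of cycles generating the cycle space contains a cycle meeting both parts. Hence $\Gamma$ is connected when bonds on a common unit square are declared neighbours.

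Explore $\Gamma$ in a fixed breadth-first order, starting from the bond above the highest site of $\Omega$ in column 0. There are at most $m$ choices for this bond, since its height is at most $F_1$. For each bond, record which of its at most $6d$ neighbours belong to $\Gamma$.

Every square contains an even number of bonds of $\Gamma$. A vertical bond with no horizontal neighbour in $\Gamma$ therefore has a forced record, consisting of its $2d$ parallel neighbours. At most $5F_1\le5m$ records are not of this kind. For any $z\in(0,1)$, the number of possible $\Gamma$ is thus at most
$$m\sum_{j\le5m}\binom nj2^{6dj}\le m\,z^{-5m}(1+2^{6d}z)^n .$$

A given $\Gamma$ determines $\Omega$. The probability that it has $m$ weak bonds is at most
$$\binom nmp^m\le(p/z)^m(1+z)^n .$$
Independently, and using (13), the probability that $m_w\le m$ is at most
$$2^m(1-q/2)^{A_1}\le4^m(1-q/2)^n .$$

Choose $z$ such that $(1+2^{6d}z)(1+z)(1-q/2)<1$. The sum over $n$ then converges, leaving
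$$P\big((0,r)\in S_\Lambda\big)\le C\sum_{m\ge\gamma r^d}m\,(4p/z^6)^m .$$
After enlarging $C$, this gives the stated bound, which is trivial when $Cp\ge1$. It is uniform in $\Lambda$. ∎

The free parameter of [4] is therefore $p_0=p^{\gamma+o(1)}$ as $p\to0$. To leading order in $\ln(1/p)$, the tails are
$$\ln\frac{V_0}{V_{2D}(r)}\simeq\frac{2b}{b-a}\,r\ln\frac1p,\qquad
\ln\frac{V_0}{V_{3D}(r)}\simeq\frac{4ab}{(b-a)^2}\,r^2\ln\frac1p .$$
This rate is attained by pyramids of height $r$ and base $2ar/(b-a)$, which fixes the prefactor of the persistence length.

### Limits of the Gaussian law

Neither the lower cutoff nor the tail condition can simply be removed. Consider a single column of $r$ grains standing on the wall. It has $2dr+1$ outer bonds. By (2), it is dragged if each of its $r$ supporting vertical bonds is stronger than all the outer bonds together.

Suppose first that $G([0,t])\ge t^\alpha$ for some $\alpha>0$ and all small $t$, with neither law concentrated at zero. Take the outer thresholds below $c/r$ and the supporting ones above a suitable constant. This gives
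$$V(r)/V_0\ge e^{-Cr\ln r}.$$

Suppose instead that both laws satisfy $P(\tau>t)\ge e^{-Ct^\nu}$ for large $t$. Take the outer thresholds below a constant and the supporting ones above $Cr$. This gives
$$V(r)/V_0\ge e^{-Cr^{1+\nu}}.$$

In 3-D the decay is slower than any Gaussian in the first case, and also in the second if $\nu<1$. The exponential tail $\nu=1$, which Theorem 1 covers, is thus exactly the borderline.

## IV. Conclusion

Nearest-neighbour thresholds with no spatial correlation suffice to produce an exponential profile in 2-D and a Gaussian one in 3-D. The persistence length proposed in [4] follows from force balance, because a moving cluster must have a base wide enough to drag its sides. The same model gives the exponential tail of the cluster area and, for rare weak contacts, the width of the band.

These results concern the tails of a scalar lattice model in plane shear with renewed thresholds. They do not establish that this mechanism dominates in a given experiment, where curvature, layering and dilatancy also matter. We have not treated the force spectrum or the case $\mu_w=\mu_0$. Outside the dilute limit, we have determined the exponent in (3) but not its coefficient.

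## References

[1] C. T. Veje, D. W. Howell and R. P. Behringer, Phys. Rev. E **59**, 739 (1999).

[2] D. M. Mueth et al., Nature **406**, 385 (2000).

[3] GDR MiDi, Eur. Phys. J. E **14**, 341 (2004).

[4] G. Debrégeas and C. Josserand, *A self-similar model for shear flows in dense granular materials*, cond-mat/9901336.

[5] A. V. Tkachenko and V. Putkaradze, cond-mat/9912187.

[6] L. Bocquet, W. Losert, D. Schalk, T. C. Lubensky and J. P. Gollub, cond-mat/0012356.

[7] I. S. Aranson and L. S. Tsimring, cond-mat/0109358.

[8] K. Kamrin and G. Koval, Phys. Rev. Lett. **108**, 178301 (2012); M. Bouzid et al., arXiv:1510.06965.

[9] J. Török, T. Unger, J. Kertész and D. E. Wolf, Phys. Rev. E **75**, 011305 (2007). For random minimal surfaces see also H. Kesten, Illinois J. Math. **31**, 99 (1987), and S. Roux and A. Hansen, J. Phys. II France **2**, 1007 (1992).

[10] R. Moosavi et al., arXiv:1309.5294.

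[11] M. Kardar, Phys. Rev. Lett. **55**, 2235 (1985); R. Lipowsky and M. E. Fisher, Phys. Rev. Lett. **56**, 472 (1986).

[12] G. Barraquand and P. Le Doussal, arXiv:2104.08234; S. Das and W. Zhu, arXiv:2310.10960.

[13] V. Ginsburg, arXiv:2312.11439.

[14] M. Bassan, S. Gilboa and R. Peled, arXiv:2309.06437.

[15] D. M. Mueth, H. M. Jaeger and S. R. Nagel, Phys. Rev. E **57**, 3164 (1998).

[16] L. A. Caffarelli and R. de la Llave, J. Stat. Phys. **118**, 687 (2005).

[17] S. Boucheron, G. Lugosi and P. Massart, Ann. Probab. **31**, 1583 (2003). Surface-order lower deviations for minimal cuts are also treated by R. Rossignol and M. Théret, Ann. Inst. H. Poincaré Probab. Statist. **46**, 1093 (2010).

[18] S. N. Armstrong and C. K. Smart, Ann. Sci. Éc. Norm. Supér. **49**, 423 (2016).

[19] Á. Timár, *Boundary-connectivity via graph theory*, arXiv:0711.1713.
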